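\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,mdframed,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{definition*}{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
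\newcommand{\one}{\mathbf{1}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Lagr}{\mathrm{Lagr}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Symplectic gerbes and strong compact type]{Symplectic gerbes and Poisson manifolds of strong compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact symplectic groupoid is determined up to Morita equivalence by a compact integral affine orbifold $B$ and a cohomology class on $B$, its \emph{Lagrangian Dixmier--Douady class}. We show that every class, torsion or not, comes from a Poisson manifold of strong compact type, provided $B$ is complete with virtually polycyclic fundamental group. The conjectures of Markus and Auslander predict that this proviso always holds. Under it, we obtain the Morita classification of compact symplectic groupoids and of Poisson manifolds of strong compact type.

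We first translate the problem into one about Poisson submersions with Poisson fibres. We then give a way of making such fibres simply connected while keeping track of the class. Finally, we build a submersion with a prescribed class out of lattices. Among the results are Poisson manifolds of strong compact type with no proper isotropic realization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Poisson manifold $(M,\pi_M)$ is of {\bf compact type} if it is integrated by a compact symplectic groupoid with connected source fibres. It is of {\bf strong compact type} if its source-simply connected integration $\Sigma(M)$ is compact. These are the Poisson counterparts of compact and of compact semisimple Lie algebras, and one would like to classify them.

Crainic, Fernandes and Mart\'inez Torres, who introduced these notions \cite{CFM1}, found a complete set of Morita invariants \cite{CFM2,CFM3}. A compact symplectic groupoid $\cG$ is regular, its leaf space is a compact integral affine orbifold $B$, and $\cG$ is a \emph{symplectic gerbe} over $B$. Such gerbes are classified by their {\bf Lagrangian Dixmier--Douady class}
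\[
 c(\cG)\in H^2(B,\cT_{\Lagr})\simeq H^3(B,\cO),
\]
where $\cO$ is the sheaf of integral affine functions. The class is also the obstruction for $\cG$ to come from a proper isotropic realization, that is, from a non-commutative integrable system over $M$. What this theory leaves open is the range of the invariant:

\begin{mdframed}
{\bf Realization problem:} Which classes in $H^3(B,\cO)$ come from compact symplectic groupoids? Which come from Poisson manifolds of strong compact type?
\end{mdframed}

Without compactness one can glue a groupoid with any class from a \v{C}ech cocycle. Compact examples are much harder to come by. Apart from symplectic manifolds and products, the examples of strong compact type that we know from the literature are:
\begin{itemize}
\item a family of K3 surfaces over the circle, due to Mart\'inez Torres \cite{MT}, who built on work of Kotschick \cite{Ko};
\item Zwaan's families of K3 surfaces over all strongly integral affine circles and two-tori \cite{Zw}.
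\end{itemize}
Over these bases the group $H^3(B,\cO)$ is zero, so they give no information on the problem. We solve it over the following orbifolds.

\begin{definition*}
A compact integral affine orbifold is {\bf polycyclic} if it is the quotient of $\R^n$ by a proper, integral affine, not necessarily effective action of a virtually polycyclic group.
\end{definition*}

\begin{theorem*}
Let $B$ be a polycyclic integral affine orbifold. For every $c\in H^3(B,\cO)$ there is a Poisson manifold of strong compact type $M$ with leaf orbifold $B$ and $c(\Sigma(M))=c$.
\end{theorem*}

A compact integral affine orbifold which is not polycyclic would contradict the Markus conjecture or the Auslander conjecture (Remark \ref{rem:polycyclic}). We prove nothing about such orbifolds, should they exist. For all others the classification is now complete:

\begin{corollary*}
Morita equivalence classes of Poisson manifolds of strong compact type with polycyclic leaf orbifold correspond bijectively to isomorphism classes of pairs $(B,c)$, with $B$ polycyclic and $c\in H^3(B,\cO)$. Every compact, source-connected symplectic groupoid with polycyclic leaf orbifold is Morita equivalent to a compact, source-simply connected one.
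\end{corollary*}

Already over $\R^3/\Z^3$ the group of classes is $\R/\Z\oplus\Z^3$, and we get:

\begin{corollary*}
There is a continuum of pairwise Morita inequivalent Poisson manifolds of strong compact type with leaf space $\R^3/\Z^3$, none of which has a proper isotropic realization.
\end{corollary*}

Part of our language comes from the work of Brambila, Frejlich and Mart\'inez Torres on {\bf Poisson submersions with Poisson fibres} \cite{BFM}. They construct Poisson manifolds with a prescribed leaf space as associated bundles, and they observe that such a submersion may have a locally trivial foliation without being locally trivial. They use this to produce finitely many leaves. We go to the opposite extreme, where the base has the zero Poisson structure and the fibres are symplectic. There the failure of local triviality is what makes $\Sigma(M)$ compact (Remark \ref{rem:jump}), and the associated bundle construction adds Dixmier--Douady classes (Lemma \ref{lem:associated}). It also follows that the class can be changed at will by passing to an orthogonal pencil in their sense (Corollary \ref{cor:pencil}).

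To build one submersion with class $c$, we have to meet three requirements.
\begin{enumerate}[a)]
\item \emph{The fibres must be compact.} We write $c$ as a product of three classes of degree one with coefficients in lattices, using the vanishing theorem of Dekimpe and Igodt \cite{DI}. This lets us work with torus bundles, as one does for the classical cup product gerbes \cite{Bry}.
\item \emph{The symplectic class of the fibres must vary in an integral affine way.} The torus bundles in a) call for polynomial variation. We lower the degree to one by enlarging the tori, with an equivariant form of Higman's linearization trick \cite{Hi}.
\item \emph{The fibres must be simply connected.} We divide by involutions and resolve, as in the Kummer construction and its version for nilmanifolds \cite{FM}. The circles that carry $c$ are fixed by the involutions, and we kill them by turning them into commutators.
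\end{enumerate}

Section \ref{sec:gerbes} reduces the theorem to the construction of certain Hamiltonian torus spaces. Section \ref{sec:fibres} contains the resolution, and Section \ref{sec:lattices} the construction itself. A lemma on algebraic groups is deferred to the Appendix.\\

\noindent{\bf Conventions.} Manifolds and groupoids are Hausdorff, and Poisson manifolds are connected. Morita equivalences are symplectic. An integral affine map has linear part in $\mathrm{GL}_n(\Z)$ and an arbitrary real translation part. Signs are chosen so that on $(T^*V,\dd\lambda_{\can})$ the time-one Hamiltonian flow of $f\in C^\infty(V)$ is translation by $\dd f$.\\

\noindent{\bf Terminology.} As in \cite{BFM}, a Poisson submersion has \emph{Poisson fibres} if its fibres are Poisson--Dirac submanifolds. It is an \emph{orthogonal pencil} if the bivector on the total space is the sum of two commuting Poisson structures, one vertical and one whose image contains no non-zero vertical vector. A \emph{lattice} is a finitely generated free abelian group $W$ with an action of the group $\Gamma$ fixed below, and $W_\R:=W\otimes_\Z\R$.

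\section{Symplectic gerbes}\label{sec:gerbes}

Throughout the paper, $\Gamma$ is a virtually polycyclic group which acts properly and cocompactly on $V=\R^n$ by integral affine maps, and $B$ is the quotient orbifold. We write $\cO\subset C^\infty(V)$ for the group of affine functions with integral linear part, and we put
\[
 \Lambda:=\cO/\R\simeq\Z^n,\qquad T:=\Lambda_\R/\Lambda,\qquad \cT:=T^*V/\Lambda=V\times T,\qquad \cH:=C^\infty(V)/\cO .
\]
The map $f\mapsto\dd f$ identifies $\cH$ with the group of Lagrangian sections of $\cT$. Since the action is proper, averaging with a cut-off function gives
\begin{equation}\label{eq:acyclic}
 H^i(\Gamma,W\otimes C^\infty(V))=0,\qquad i>0,
\end{equation}
for every finite-dimensional real representation $W$. In particular, the connecting map is an isomorphism
\begin{equation}\label{eq:delta}
 \delta\colon H^2(\Gamma,\cH)\stackrel{\sim}{\longrightarrow}H^3(\Gamma,\cO).
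\end{equation}
As $V$ is contractible, these are the groups $H^2(B,\cT_{\Lagr})$ and $H^3(B,\cO)$ of the Introduction.

\begin{remark}\label{rem:polycyclic}
The effective orbifold underlying any compact integral affine orbifold is good \cite[Appendix B]{CFM2}. Its isotropy groups inject into $\mathrm{GL}_n(\Z/3)$, so it is finitely covered by a closed affine manifold with parallel volume. Markus' conjecture says that this manifold is complete, and Auslander's that its fundamental group is then virtually polycyclic. A gerbe with finite band over $\R^n$ is trivial, so the original orbifold would be polycyclic. The conclusion is known when the holonomy is virtually nilpotent \cite{FGH}, and in particular when $n\leqslant2$.
\end{remark}

\subsection{The Dixmier--Douady class}

We use the following results.

\begin{theorem}[{\cite[Theorem 1.0.1 and Sections 7--9]{CFM2}, \cite{CFM3}}]\label{thm:CFM}\hfill
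\begin{enumerate}[a)]
\item A compact, source-connected symplectic groupoid is regular. Its quotient by the identity components of its isotropy groups presents an integral affine orbifold, over which it is a symplectic gerbe.
\item The Lagrangian Dixmier--Douady class is a bijection from the symplectic gerbes over $B$, taken up to Morita equivalences over $B$, onto $H^2(B,\cT_{\Lagr})$.
\item The class of a groupoid as in a) vanishes if and only if it is the integration attached to a proper isotropic realization of its base.
\end{enumerate}
\end{theorem}

Here a proper isotropic realization is a symplectic realization with compact, connected, isotropic fibres. Over our $B$ the gerbes have a simple description.

\begin{example}\label{ex:model}
Let $\widehat\Gamma$ be an extension of $\Gamma$ by the module $\cH$. Choose lifts $\widehat\gamma$, with $\widehat 1=1$, and write $\widehat\gamma\,\widehat{\gamma'}=\tau(\gamma,\gamma')\,\widehat{\gamma\gamma'}$. Regard $(\xi,\gamma)\in\cT_b\times\Gamma$ as an arrow from $\gamma^{-1}b$ to $b$, and set
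\[
 (\xi,\gamma)(\xi',\gamma'):=\big(\xi+\gamma\xi'+\dd_b\tau(\gamma,\gamma'),\ \gamma\gamma'\big).
\]
With the canonical form on each copy of $\cT$, this is a proper symplectic groupoid $\cG_\tau\rightrightarrows V$, and an extension of $\Gamma\ltimes V$ by $\cT$. Its Dixmier--Douady class measures the failure of the Lagrangian zero sections to be closed under multiplication, so it is $[\tau]\in H^2(\Gamma,\cH)$.
\end{example}

\subsection{Hamiltonian families}

\begin{definition}\label{def:family}
A {\bf Hamiltonian family} consists of a symplectic manifold $(X,\Omega)$, a proper surjective submersion $\mu\colon X\to V$ with connected fibres $X_b$, and an extension $\widehat\Gamma$ of $\Gamma$ by $\cH$ acting on $X$ by symplectomorphisms, such that:
\begin{enumerate}[a)]
\item $\mu$ is the moment map of a free action of $T$;
\item $\mu$ is equivariant, and $f\in\cH$ acts by the time-one flow $x\mapsto\dd_{\mu(x)}f\cdot x$.
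\end{enumerate}
Its {\bf class} $c(X)\in H^2(\Gamma,\cH)$ is the class of the extension $\widehat\Gamma$.
\end{definition}

The quotient $N:=X/T$ is a Poisson manifold on which $\Gamma$ acts, and $\mu$ induces a Poisson submersion with Poisson fibres
\[
 p\colon(N,\pi_N)\longrightarrow(V,0).
\]
Its fibres are the symplectic quotients $N_b=X_b/T$.

\begin{proposition}\label{pro:criterion}
Let $X$ be a Hamiltonian family with simply connected fibres $X_b$, and suppose that $\Gamma$ acts freely on $N$. Then $M:=N/\Gamma$ is of strong compact type, its leaf orbifold is $B$, and $c(\Sigma(M))=c(X)$.
\end{proposition}

\begin{proof}
The groupoid $\cG_\tau$ of Example \ref{ex:model} acts on $X$ along $\mu$ by $(\xi,\gamma)x=\xi\cdot\widehat\gamma(x)$. The action is Hamiltonian, because that of $\cT$ is and each $\widehat\gamma$ is symplectic. It is free by hypothesis, it is proper because $\cG_\tau$ is, and its quotient is $M$. Therefore the gauge groupoid
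\[
 \cG:=(X\times_VX)/\cG_\tau\rightrightarrows M,
\]
with the form induced by $\mathrm{pr}_1^*\Omega-\mathrm{pr}_2^*\Omega$, is a symplectic groupoid integrating $M$, and $X$ is a Morita equivalence between $\cG$ and $\cG_\tau$ (see \cite{Xu} or \cite[Appendix A]{CFM2}). It is compact, since $\mu$ is proper and $V/\Gamma$ is compact. Its source fibres are diffeomorphic to the $X_b$, so $\cG=\Sigma(M)$. The leaf orbifold and the class are Morita invariants, and for $\cG_\tau$ they are $B$ and $c(X)$.
\end{proof}

\begin{remark}\label{rem:jump}
In this situation $p$ has locally trivial foliation, by Ehresmann's theorem. If $n>0$, it is nowhere locally trivial in the sense of \cite{BFM}. Indeed, local triviality would make the symplectic class of $N_b$ locally constant. By the Duistermaat--Heckman theorem, the derivative of that class is the Chern class of $X_b\to N_b$, which is non-zero over $\R$ because $X_b$ is simply connected.
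\end{remark}

\subsection{Associated bundles}

\begin{lemma}\label{lem:associated}
Let $X$ and $X'$ be Hamiltonian families. The quotient
\[
 X*X':=(X\times_VX')/T
\]
by the antidiagonal action is a Hamiltonian family of class $c(X)+c(X')$, and $(X*X')/T=N\times_VN'$, with the Poisson structure $\pi_N+\pi_{N'}$. If $X_b$ and $N'_b$ are simply connected, then so is $(X*X')_b$.
\end{lemma}

\begin{proof}
The manifold $X*X'$ is the symplectic quotient of $X\times X'$ at $\mu-\mu'=0$. The residual action of $T$ is free, with moment map $\mu$ and symplectic quotients $N_b\times N'_b$. The group $\widehat\Gamma\times_\Gamma\widehat\Gamma'$ acts on $X*X'$, and the antidiagonal copy of $\cH$ acts trivially. The quotient group is the Baer sum of the two extensions. Finally, $(X*X')_b$ is the bundle with fibre $X_b$ associated with the principal bundle $X'_b\to N'_b$.
\end{proof}

\begin{example}\label{ex:Serre}
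\emph{A family which removes isotropy.} Let $\Gamma_0\subset\Gamma$ be a torsion-free normal subgroup of finite index. Every finite group acts freely and holomorphically on some simply connected, smooth complex projective surface \cite{Se1}. Take such a surface $S$ for $\Gamma/\Gamma_0$, with an invariant K\"ahler form. Then $\cT\times S$, with the action of $\cH\rtimes\Gamma$, is a Hamiltonian family of class zero. Stabilizers of points of $V$ are finite, so they inject into $\Gamma/\Gamma_0$. Hence $\Gamma$ acts freely on $(\cT\times S)/T=V\times S$.
\end{example}

\section{Poisson submersions with simply connected fibres}\label{sec:fibres}

We shall obtain Hamiltonian families by resolving quotients of families of affine spaces.

\subsection{Affine families}

\begin{definition}\label{def:affine}
An {\bf affine family} consists of a product $Z=V\times\R^{2d}$, a one-form $\lambda$ on $Z$ such that $\dd\lambda$ restricts to a symplectic form $\omega_b$ on each fibre $Z_b$, an exact sequence of discrete groups
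\[
 1\longrightarrow K\longrightarrow\Delta\longrightarrow\Gamma\longrightarrow1,
\]
and an action of $\Delta$ on $Z$ covering that of $\Gamma$ on $V$, such that:
\begin{enumerate}[a)]
\item the action is proper and cocompact, and maps fibres to fibres by affine symplectomorphisms;
\item $K$ is generated by involutions, and has a torsion-free subgroup of index two;
\item the fixed set $Z^\sigma$ of each involution $\sigma\in K$ has codimension at least four.
\end{enumerate}
\end{definition}

By a) and b), stabilizers in $K$ have order at most two, so the sets $Z^\sigma$ are disjoint and form a locally finite collection. Each $Z^\sigma\to V$ is a bundle of non-empty affine spaces.

Let $\cP$ be the set of pairs $(g,h)$, with $g\in\Delta$ and $h\in C^\infty(Z)/\R$, for which
\begin{equation}\label{eq:alpha}
 \alpha:=g^*\lambda-\lambda-\dd h
\end{equation}
vanishes on vertical vectors. It is a group under
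\[
 (g,h)(g',h')=(gg',\,h\circ g'+h').
\]
Since $g^*\lambda-\lambda$ is closed on each fibre, $\cP$ is an extension of $\Delta$ by the module $C^\infty(V)/\R$.

If $\sigma\in K$ is an involution and $(\sigma,h)\in\cP$, then $h$ is constant on the fibres of $Z^\sigma\to V$, because $\sigma^*\lambda-\lambda$ vanishes on $TZ^\sigma$. So $\sigma$ has a unique lift $\widetilde\sigma=(\sigma,h)$ with $h$ constant on all of $Z^\sigma$. We call it the {\bf canonical lift}. If $(g,k)(\sigma,h)=(\sigma',h')(g,k)$, then $h=h'\circ g$ on $Z^\sigma$. Hence conjugates of canonical lifts are canonical, and the canonical lifts generate a normal subgroup $\widetilde K\subset\cP$. It maps onto $K$.

\begin{definition}
The {\bf period group} of an affine family is $\Pi:=\widetilde K\cap(C^\infty(V)/\R)$.
\end{definition}

If $\Pi=\Lambda$, then $\cP/\widetilde K$ is an extension of $\Gamma$ by $\cH$.

\subsection{Resolution}

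\begin{theorem}\label{thm:resolution}
For every affine family with $\Pi=\Lambda$ there is a Hamiltonian family $X$ with simply connected fibres and $\widehat\Gamma=\cP/\widetilde K$.
\end{theorem}

\begin{proof}
\emph{A symplectic orbifold.} On $\widetilde X:=Z\times_VT^*V$ consider the form $\Omega=\dd(\lambda+\lambda_{\can})$. It is symplectic, because the $\omega_b$ are. The projection $\mu\colon\widetilde X\to V$ is the moment map of the translations in the fibres of $T^*V$. The projection $\widetilde X\to Z$ is Poisson for the vertical Poisson structure given by the $\omega_b$.

The form $\alpha$ in \eqref{eq:alpha} is a section of the pullback of $T^*V$. If $g$ covers $\gamma\in\Gamma$, put
\[
 (g,h)\cdot(z,\xi):=\big(gz,\ \gamma(\xi-\alpha_z)\big).
\]
This is the only map covering $g$ which pulls $\lambda+\lambda_{\can}$ back to $\lambda+\lambda_{\can}+\dd h$. Hence we have an action of $\cP$ by symplectomorphisms, in which $(1,f)$ is translation by $\dd f$.

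For a canonical lift $\widetilde\sigma$, the form $\alpha$ vanishes on $TZ^\sigma$ and on vertical vectors, so $\alpha_z=0$ for $z\in Z^\sigma$. Thus $\widetilde\sigma$ fixes pointwise the preimage $\widetilde X^\sigma$ of $Z^\sigma$. Let $F\subset Z$ be the union of the $Z^\sigma$, and $\widetilde F\subset\widetilde X$ its preimage. Since $\widetilde K$ is an extension of $K$ by $\Lambda$, it acts freely and properly off $\widetilde F$, and
\[
 X^\circ:=(\widetilde X\smallsetminus\widetilde F)/\widetilde K\longrightarrow(Z\smallsetminus F)/K
\]
is a principal $T$-bundle. The group $\cP/\widetilde K$ acts on the symplectic manifold $X^\circ$.

\medskip
\noindent\emph{A circle action near $F$.} Let $\nu\to F$ be the $(-1)$-eigenbundle of the involutions. It is the symplectic normal bundle of $F$ within the fibres of $Z$. As $\Delta$ acts properly, $\nu$ has an invariant compatible complex structure and an invariant unitary connection. Define a one-form $\beta$ on $\nu$ by $\beta_v(w)=\frac12\omega(v,w')$, where $w'\in\nu$ is the component of $w$ given by the connection. On the fibres of $\nu\to V$ consider the closed form
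\[
 \omega^0:=\omega|_F+\dd\beta .
\]
It is symplectic near the zero section. For a suitable positive multiple $r$ of $|v|^2$, the Hamiltonian flow of $r$ is the rotation of $\nu$ with period $2$.

The equivariant map $(z,v)\mapsto z+v$ pulls $\omega$ back to a fibrewise form which agrees with $\omega^0$ along the zero section. Apply Moser's argument in each fibre, with the primitive given by the radial homotopy of $\nu$. The result is smooth in $b$ and $\Delta$-equivariant. Since $\Delta$ acts properly and cocompactly, there is a single $\varepsilon>0$ for which it identifies $(\{r<2\varepsilon\},\omega^0)$ with a neighbourhood of $F$ in $(Z,\omega)$. So $r$ is a $\Delta$-invariant function near $F$, and on the tube around $Z^\sigma$ its time-one flow is $\sigma$.

Pull $r$ back to $\widetilde X$. Its flow $\phi^t$ covers the rotation and commutes with the translations, so it is complete. We claim that
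\begin{equation}\label{eq:halfturn}
 \phi^1=\widetilde\sigma\qquad\text{on the tube around }\widetilde X^\sigma .
\end{equation}
Indeed, $\widetilde\sigma^{-1}\phi^1$ has the form $(z,\xi)\mapsto(z,\xi+\zeta_z)$, where $\zeta$ is a one-form which vanishes on vertical vectors. This map preserves $\Omega$, so $\dd\zeta=0$. The tube has connected fibres over $V$, and therefore $\zeta$ is pulled back from $V$. Both $\widetilde\sigma$ and $\phi^1$ fix $\widetilde X^\sigma$ pointwise, the latter because $\dd r=0$ there. Hence $\zeta=0$.

\medskip
\noindent\emph{The cut.} By \eqref{eq:halfturn}, $r$ generates an action of $\R/\Z$ on $\{r<2\varepsilon\}\subset X^\circ$. It commutes with $\cP/\widetilde K$ and covers a free action on the corresponding part of $(Z\smallsetminus F)/K$. Let $X$ be the symplectic cut \cite{Le}: remove $\{r<\varepsilon\}$ from $X^\circ$, and collapse the circles in $\{r=\varepsilon\}$. It is a symplectic manifold, and it inherits the action of $\cP/\widetilde K$ and a free action of $T$ with moment map $\mu$. In particular, $\mu$ is a surjective submersion. The map $Z/K\to V$ is proper, because $\Delta$ acts cocompactly on $Z$ and $\Gamma$ acts properly on $V$. Hence $\mu\colon X\to V$ is proper.

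\medskip
\noindent\emph{The fundamental group.} By condition c), $\widetilde X_b\smallsetminus\{r<\varepsilon\}$ is connected and simply connected. So $X_b^\circ\smallsetminus\{r<\varepsilon\}$ has fundamental group $\widetilde K$. Up to homeomorphism, $X_b$ is obtained from it by filling each boundary circle bundle with its disc bundle. By van Kampen's theorem, $\pi_1(X_b)$ is a quotient of $\widetilde K$ in which the boundary circles are trivial. By \eqref{eq:halfturn}, these circles represent the conjugacy classes of all the canonical lifts, which generate $\widetilde K$. Thus $X_b$ is simply connected.
\end{proof}

\section{Examples from lattices}\label{sec:lattices}

\subsection{Factoring the class}

Let $\Pol$ be the ring of real polynomial functions on $V$.

\begin{lemma}\label{lem:union}
Both $\cO$ and $\Pol$ are directed unions of finitely generated $\Gamma$-invariant subgroups.
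\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be the coordinates on $V$, and let $\gamma$ range over a finite symmetric generating set of $\Gamma$. The subgroup generated by the $x_i$, the constants $(\gamma x_i)(0)$, and any finite set of further constants is invariant. This settles the case of $\cO$, and $\cO$ generates $\Pol$ as a ring.
\end{proof}

We need three known facts about $\Gamma$.
\begin{enumerate}[F1)]
\item It is of type $FP_\infty$, so its cohomology commutes with directed unions of coefficients \cite[Chapter VIII]{Br}.
\item It is good in Serre's sense: a cohomology class of positive degree with coefficients in a finite module vanishes on some subgroup of finite index \cite[I.2.6]{Se2}.
\item $H^i(\Gamma,W\otimes_\R\Pol)=0$ for all $i>0$ and all finite-dimensional real representations $W$.
\end{enumerate}
It suffices to know F3) for a torsion-free subgroup of finite index, which acts effectively. Dekimpe and Igodt \cite{DI} construct for such a group a proper, cocompact polynomial action of bounded degree, said to be of canonical type, and prove F3) for it; see also \cite{Ka}. Benoist and Dekimpe \cite{BD} show that any two proper, cocompact polynomial actions of bounded degree are polynomially conjugate. So F3) holds for our affine action.

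\begin{lemma}\label{lem:efface}
Let $W$ be a lattice and $\kappa\in H^i(\Gamma,W)$, with $i\geqslant2$. There is an exact sequence of lattices $0\to W\to W'\to W''\to0$ such that $\kappa$ lies in the image of the connecting map $H^{i-1}(\Gamma,W'')\to H^i(\Gamma,W)$.
\end{lemma}

\begin{proof}
We must embed $W$ in a lattice, with torsion-free cokernel, so that $\kappa$ maps to zero. By F3), $\kappa\otimes1$ vanishes with coefficients in $W\otimes_\Z\Pol$. By F1) and Lemma \ref{lem:union}, it vanishes with coefficients in $W\otimes W_1$, for some lattice $W_1\subset\Pol$ containing $1$. Let $1/d$ generate $W_1\cap\mathbb{Q}$. The embedding $w\mapsto w\otimes(1/d)$ has torsion-free cokernel, and it sends $\kappa$ to a class $\kappa'$ with $d\kappa'=0$.

Thus $\kappa'$ is the Bockstein of a class of degree $i-1>0$ with finite coefficients. By F2), $\kappa'$ vanishes on a subgroup $\Gamma_1$ of finite index. By Shapiro's lemma, it vanishes in $W':=W\otimes W_1\otimes\Z[\Gamma/\Gamma_1]$, where we embed by tensoring with the sum of all cosets. This embedding also has torsion-free cokernel.
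\end{proof}

\begin{proposition}\label{pro:factor}
For every $c\in H^2(\Gamma,\cH)$ there exist:
\begin{itemize}
\item a lattice $L\subset\cO$ which contains $1$ and maps onto $\Lambda$;
\item exact sequences of lattices $0\to L\to P\to A\to0$ and $0\to A\to E\to C\to0$;
\item an equivariant homomorphism $\ell\colon P\to C^\infty(V)$ which extends the inclusion of $L$, and so induces $\bar\ell\colon A\to\cH$;
\item a one-cocycle $z\colon\Gamma\to C$,
\end{itemize}
such that $c$ is the image under $-\bar\ell$ of the class of the extension of $\Gamma$ by $A$ given by
\[
 \Gamma':=\{(e,\gamma)\in E\rtimes\Gamma\ |\ e\text{ maps to }z(\gamma)\}.
\]
\end{proposition}

\begin{proof}
By F1) and Lemma \ref{lem:union}, the class $\delta c\in H^3(\Gamma,\cO)$ comes from a class $\kappa\in H^3(\Gamma,L)$, with $L$ as required. Lemma \ref{lem:efface} gives the first sequence and a class $\epsilon\in H^2(\Gamma,A)$ with $\delta\epsilon=\kappa$. The obstruction to the existence of $\ell$ lies in $H^1(\Gamma,\Hom(A,C^\infty(V)))$, which vanishes by \eqref{eq:acyclic}. By naturality $\delta(\bar\ell_*\epsilon)=\delta c$, so $\bar\ell_*\epsilon=c$ by \eqref{eq:delta}. Lemma \ref{lem:efface}, applied to $-\epsilon$, gives the second sequence and a cocycle $z$ with $\delta[z]=-\epsilon$. This is the class of $\Gamma'$.
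\end{proof}

\subsection{From polynomials to affine functions}

By F3), $z$ is the coboundary of a polynomial map $V\to C_\R$. The next result moves this polynomial into a constant vector, and leaves only an integral affine dependence on the point of $V$.

\begin{proposition}\label{pro:linearize}
Let $C$ be a lattice and $z\colon\Gamma\to C$ a one-cocycle. There are lattices $Q$ and $Q'$, a $\Gamma$-fixed vector $q\in Q_\R$, a vector $\varphi\in(C\otimes Q)_\R$, and a smooth, $\Gamma$-equivariant family of exact sequences
\[
 0\longrightarrow Q'_\R\stackrel{j_b}{\longrightarrow}Q_\R\stackrel{\mathrm{ev}_b}{\longrightarrow}\R\longrightarrow0,\qquad b\in V,
\]
such that:
\begin{enumerate}[i)]
\item $\mathrm{ev}_b(q)=1$ for all $b$;
\item the entries of $j_b$ in integral bases, as functions of $b$, lie in $\cO$;
\item $\varphi-\gamma\varphi=z(\gamma)\otimes q$ for all $\gamma\in\Gamma$.
\end{enumerate}
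\end{proposition}

\begin{proof}
Let $L\subset\cO$ be a lattice which maps onto $\Lambda$ and contains the constant function $\one$. Evaluation embeds $V$ equivariantly in the affine space
\begin{equation}\label{eq:Vprime}
 V':=\{v\in\Hom(L,\R)\ |\ v(\one)=1\}.
\end{equation}
By Lemma \ref{lem:hull}, there are an invariant polynomial $q$ on $V'$, equal to $1$ on $V$, and a polynomial map $\varphi\colon V'\to C_\R$ with $\varphi-\gamma\varphi=z(\gamma)\,q$. Let $d\geqslant1$ bound their degrees. Put
\[
 Q:=L^{\otimes d},\qquad \mathrm{ev}_b(f_1\otimes\dots\otimes f_d):=f_1(b)\cdots f_d(b).
\]
Homogenization identifies the polynomials of degree at most $d$ on $V'$ with the symmetric tensors in $Q_\R$. This identification is equivariant and turns evaluation at $b$ into $\mathrm{ev}_b$. So i) and iii) hold.

Let $\bar L$ be the image of $L$ in $L_\R/\R\one$, and define
\[
 Q':=\bigoplus_{i=0}^{d-1}L^{\otimes i}\otimes\bar L,\qquad
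 j_b(w\otimes\bar f):=w\otimes\big(f-f(b)\one\big)\otimes\one^{\otimes(d-1-i)}
\]
for $w\in L^{\otimes i}$. This family is well defined and equivariant. It satisfies ii), and $\mathrm{ev}_b\circ j_b=0$. Filter $Q_\R$ by the subspaces $Q_i:=L_\R^{\otimes i}\otimes\one^{\otimes(d-i)}$. Then $j_b$ maps the $i$-th summand of $Q'_\R$ isomorphically onto a complement of $Q_i$ in $Q_{i+1}$. Hence $j_b$ is injective and its image has codimension one, so the sequence is exact.
\end{proof}

\subsection{The affine family of a class}\label{ssec:family}

Fix $c\in H^2(\Gamma,\cH)$, and take the data given by Propositions \ref{pro:factor} and \ref{pro:linearize}. Write $a=(a_1,a_2,a_3)$ for the elements of the lattice
\[
 \bA:=P\oplus A\oplus E,
\]
and $\bar a_1\in A\subset E$ for the image of $a_1$. The formulas
\[
 \sigma_0a:=(-a_1,\ a_2,\ -a_3),\qquad
 \sigma_1a:=(-a_1,\ a_2-2\bar a_1,\ -a_3+a_2-\bar a_1)
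\]
define two involutions of $\bA$, both of which commute with $\Gamma$.

\begin{lemma}\label{lem:generate}
Each of $\bA$ and $\bA^*=\Hom(\bA,\Z)$ is generated by the vectors which are negated by $\sigma_0$ or by $\sigma_1$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:negated}
 \sigma_0a=-a\iff a_2=0,\qquad\qquad \sigma_1a=-a\iff a_2=\bar a_1 .
\end{equation}
These vectors generate $\bA$, because $P\to A$ is onto. A covector $(\eta_1,\eta_2,\eta_3)$ is negated by $\sigma_0$ if $\eta_2=0$, and by $\sigma_1$ if $\eta_3|_A=-2\eta_2$. These generate $\bA^*$, because $E^*\to A^*$ is onto.
\end{proof}

Let $Y_\Z:=\Z\oplus(\bA\otimes Q)$ and $Y:=Y_\Z\otimes\R$. Points of $Y$ are written $(t,y)$, with $y=(y_1,y_2,y_3)$. Lift $\varphi$ to $(E\otimes Q)_\R$, keeping its name. For $g=(e,\gamma)\in\Gamma'$, put
\[
 s_g:=e\otimes q+\gamma\varphi-\varphi .
\]
This is a one-cocycle on $\Gamma'$, and by iii) it takes values in $(A\otimes Q)_\R$. Consider the following maps, given by their value at $(b,t,y)\in V\times Y$:
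\begin{align*}
 \tau_a&\colon\ (b,\ t,\ y+a\otimes q), && a\in\bA,\\
 \tau_w&\colon\ (b,\ t,\ y+j_bw), && w\in\bA\otimes Q',\\
 \sigma_0&\colon\ (b,\ -t,\ \sigma_0y),\\
 \sigma_1&\colon\ (b,\ 2-t,\ \sigma_1y+(0,0,\varphi)),\\
 g&\colon\ (\gamma b,\ t,\ \gamma y+(0,s_g,0)), && g=(e,\gamma)\in\Gamma'.
\end{align*}
The maps $\sigma_0$ and $\sigma_1$ are again involutions. They generate an infinite dihedral group $D$, which acts effectively on the $t$-line. The last line defines an action of $\Gamma'$, and substitution gives
\begin{equation}\label{eq:relations}
 g\sigma_0g^{-1}=\sigma_0,\qquad g\sigma_1g^{-1}=\tau_{(0,0,-e)}\sigma_1,\qquad (a_2,1)=\tau_{(0,a_2,0)}\quad(a_2\in A).
\end{equation}

All these maps are affine on the fibres $Y$, with linear parts that preserve $Y_\Z$. Extend them by fibrewise cotangent lift to
\[
 Z:=V\times Y\times Y^*,
\]
and add the translations $\tau_\eta$ of $Y^*$ by $\eta\in2Y_\Z^*$. We write $\tau_v=\tau_a\tau_w\tau_\eta$ for
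\[
 v=(a,w,\eta)\in\bL:=\bA\oplus(\bA\otimes Q')\oplus2Y_\Z^* .
\]
Let $\Delta\subset\Gamma\times\mathrm{Diff}(Z)$ be generated by the elements $(1,\tau_v)$, $(1,\sigma_i)$ and $(\gamma,g)$.

Finally, let $\ell_b\colon P_\R\to\R$ be the linear extension of $a_1\mapsto\ell(a_1)(b)$. Let $\lambda_Y$ be the tautological form of $T^*Y=Y\times Y^*$, and set
\[
 m:=(\ell_b\otimes\mathrm{ev}_b)(y_1)\in C^\infty(Z),\qquad\qquad\lambda:=\lambda_Y+t\,\dd m .
\]
The function $m$ is invariant under $\Gamma'$, under the $\tau_w$ and under the $\tau_\eta$, while
\begin{equation}\label{eq:m}
 m\circ\tau_a=m+\ell(a_1),\qquad\qquad m\circ\sigma_i=-m .
\end{equation}

\begin{lemma}\label{lem:isaffine}
The triple $(Z,\lambda,\Delta)$ is an affine family, with $K=\bL\rtimes D$.
\end{lemma}

\begin{proof}
On a fibre, $\dd\lambda$ is the canonical form of $T^*Y$ plus a closed two-form pulled back from $Y$. It is therefore symplectic, and by \eqref{eq:m} it is preserved by $\Delta$.

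The group $\bL$ is normal in $\Delta$, because $q$ is fixed and $j$ is equivariant. By \eqref{eq:relations}, the kernel of $\Delta\to\Gamma$ is $\bL\rtimes D$, and $\Delta/\bL=\Gamma\times D$. This quotient acts properly and cocompactly on the space $V\times\R$ of pairs $(b,t)$. Since $Q_\R=\R q\oplus j_b(Q'_\R)$, the group $\bL$ acts on each fibre of $Z\to V\times\R$ as a full lattice of translations, so $Z/\bL$ is a torus bundle over $V\times\R$. This proves condition a) of Definition \ref{def:affine}.

If $\sigma_iv=-v$, then $\tau_v$ is the product of the involutions $\tau_v\sigma_i$ and $\sigma_i$. Such $v$ generate $\bL$ by Lemma \ref{lem:generate}. The subgroup $\bL\rtimes\la\sigma_1\sigma_0\ra$ is torsion-free of index two. This proves b).

Every involution in $K$ is conjugate to some $\tau_v\sigma_i$ with $\sigma_iv=-v$. Its linear part negates the $t$-direction and, by \eqref{eq:negated}, the non-zero subspace $(L\otimes Q)_\R$ of $Y$. Its $(-1)$-eigenspaces in $Y$ and in $Y^*$ have the same dimension, and c) follows.
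\end{proof}

\begin{proposition}\label{pro:class}
This affine family has $\Pi=\Lambda$, and the extension $\cP/\widetilde K$ has class $c$.
\end{proposition}

\begin{proof}
\emph{A lift of $K$.} Elements of $\cP/\Lambda$ are pairs $(g,h)$ with $h$ taken modulo $\cO$. For $v=(a,w,\eta)\in\bL$, let $u_\eta:=\la\eta,(t,y)\ra\in C^\infty(Z)$, and put
\[
 \iota(\tau_v):=\big(\tau_v,\ \bar\ell(a_2)+u_\eta\big),\qquad
 \iota(\sigma_0):=(\sigma_0,0),\qquad
 \iota(\sigma_1):=(\sigma_1,-2m).
\]
These pairs lie in $\cP/\Lambda$, since on vertical vectors
\[
 \tau_v^*\lambda-\lambda=\dd u_\eta,\qquad\sigma_0^*\lambda-\lambda=0,\qquad\sigma_1^*\lambda-\lambda=-2\dd m .
\]
We check the relations of $\bL\rtimes D$. For $v'=(a',w',\eta')$, the function
\[
 u_\eta\circ\tau_{v'}-u_\eta=\la\eta,\,a'\otimes q+j_bw'\ra
\]
lies in $\cO$ by ii). So $\iota$ is a homomorphism on $\bL$. By \eqref{eq:m}, $\iota(\sigma_i)^2=1$. It remains to compare $\iota(\sigma_i)\iota(\tau_v)$ with $\iota(\tau_{\sigma_iv})\iota(\sigma_i)$. The terms in $\eta$ are $u_\eta$ and $u_{\sigma_i\eta}\circ\sigma_i$, and they differ by a constant. For $i=0$, the remaining term is $\bar\ell(a_2)$ on both sides. For $i=1$, the remaining terms are
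\[
 -2\big(m+\ell(a_1)\big)+\bar\ell(a_2)\qquad\text{and}\qquad\bar\ell(a_2-2\bar a_1)-2m,
\]
which agree modulo $\cO$. So $\iota$ extends to a homomorphism $K\to\cP/\Lambda$ over the inclusion $K\subset\Delta$.

\medskip
\noindent\emph{The lift is canonical on involutions.} By conjugation, it suffices to treat $k=\tau_v\sigma_i$ with $\sigma_iv=-v$. We must show that the function in $\iota(k)$ restricts on $Z^k$ to an element of $\cO$.

Its term in $\eta$ is $u_\eta\circ\sigma_i=-u_\eta+\text{const}$. On $Z^k$ we have
\[
 u_\eta=u_\eta\circ k=-u_\eta+\la\eta,j_bw\ra+\text{const}.
\]
Since $\eta\in2Y_\Z^*$, this shows that $u_\eta|_{Z^k}\in\cO$. For $i=0$ the remaining term is $\bar\ell(a_2)$, and $a_2=0$ by \eqref{eq:negated}. For $i=1$ it is $\bar\ell(a_2)-2m$. In that case $a_2=\bar a_1$ by \eqref{eq:negated}, and $2m=\ell(a_1)$ on $Z^k$ by \eqref{eq:m}. So this term also vanishes on $Z^k$ modulo $\cO$.

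\medskip
\noindent\emph{The periods.} By the previous step, the image of $\widetilde K$ in $\cP/\Lambda$ is $\iota(K)$. Therefore $\Pi\subset\Lambda$. Conversely, let $f\in L$ and $a=(f,0,0)$. This vector is negated by both $\sigma_0$ and $\sigma_1$, and
\[
 (\tau_a\sigma_0,0),\qquad(\sigma_0,0),\qquad(\sigma_1,-2m),\qquad(\tau_a\sigma_1,f-2m)
\]
are canonical lifts. The product of the first three is $(\tau_a\sigma_1,-2m)$, so $(1,f)\in\widetilde K$. As $L$ maps onto $\Lambda$, we get $\Pi=\Lambda$.

\medskip
\noindent\emph{The class.} The group $\Gamma'$ preserves $\lambda$, so $g\mapsto(g,0)$ is a homomorphism $\Gamma'\to\cP/\widetilde K$ over the identity of $\Gamma$. By \eqref{eq:relations}, it sends $a_2\in A$ to $(\tau_{(0,a_2,0)},0)$. The element
\[
 \iota(\tau_{(0,a_2,0)})=\big(\tau_{(0,a_2,0)},\ \bar\ell(a_2)\big)
\]
is trivial in $\cP/\widetilde K$, so the image of $a_2$ is $-\bar\ell(a_2)\in\cH$. Hence $\cP/\widetilde K$ is the pushout of $\Gamma'$ along $-\bar\ell$. Its class is $c$ by Proposition \ref{pro:factor}.
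\end{proof}

\subsection{Poisson structures with prescribed class}

\begin{theorem}\label{thm:main}
For every $c\in H^2(\Gamma,\cH)\simeq H^3(B,\cO)$ there is a Poisson manifold of strong compact type $M$ with leaf orbifold $B$ and $c(\Sigma(M))=c$. If $B$ is a manifold, then $M\to(B,0)$ is a Poisson submersion whose fibres are simply connected symplectic manifolds.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:isaffine}, Proposition \ref{pro:class} and Theorem \ref{thm:resolution}, there is a Hamiltonian family $X$ of class $c$ with simply connected fibres. If $\Gamma$ does not act freely on $V$, replace $X$ by $X*(\cT\times S)$, with $S$ as in Example \ref{ex:Serre}. By Lemma \ref{lem:associated}, the class is unchanged and the fibres remain simply connected. In either case $\Gamma$ now acts freely on $N=X/T$, and Proposition \ref{pro:criterion} applies. The last claim holds because $N_b=X_b/T$ is simply connected.
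\end{proof}

Together with Theorem \ref{thm:CFM}, this proves the first corollary in the Introduction. We draw two further consequences.

\begin{corollary}\label{cor:pencil}
Let $M_0$ be of strong compact type with leaf orbifold $B$, and let $c\in H^3(B,\cO)$. There is an orthogonal pencil $M\to M_0$ with symplectic fibres, such that $M$ is of strong compact type, with leaf orbifold $B$ and class $c$. For $c=0$, the manifold $M$ has a proper isotropic realization.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:CFM}, there is a Morita equivalence $X_0$ between $\Sigma(M_0)$ and some $\cG_\tau$. The fibres of $X_0\to V$ are diffeomorphic to source fibres of $\Sigma(M_0)$, so they are compact and simply connected. The Lagrangian bisections of $\cG_\tau$ form the extension $\widehat\Gamma$, and they act on $X_0$. Thus $X_0$ is a Hamiltonian family, and $\Gamma$ acts freely on $N_0=X_0/T$ with quotient $M_0$.

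Take a Hamiltonian family $X$ of class $c-c(X_0)$ with simply connected fibres, and apply Proposition \ref{pro:criterion} to $X_0*X$. We obtain $M=(N_0\times_VN)/\Gamma$. Its Poisson structure is the sum of the commuting structures $\pi_{N_0}$ and $\pi_N$. Their images meet trivially, and the leaves of $\pi_N$ are the fibres of $M\to M_0$. The last claim is Theorem \ref{thm:CFM} c).
\end{proof}

\begin{corollary}\label{cor:norealization}
Suppose that $B$ is a manifold and that $c$ has infinite order. Then the Poisson manifold $M$ of Theorem \ref{thm:main} has no proper isotropic realization.
\end{corollary}

\begin{proof}
Such a realization would give a proper, source-connected symplectic integration $\cG'$ of $M$ with $c(\cG')=0$ \cite[Sections 7 and 8]{CFM2}. The isotropy groups of $\Sigma(M)$ are the tori $\cT_b$. Hence $\cG'$ is the quotient of $\Sigma(M)$ by $\Lambda'/\Lambda$, where $\Lambda'$ is an invariant lattice containing $\Lambda$ with some finite index $d$. It is Morita equivalent to the same quotient of $\cG_\tau$. So $c(\cG')$ is the image of $c$ in $H^3(\Gamma,\cO')$, where $\cO'$ consists of the affine functions with linear part in $\Lambda'$. Multiplication by $d$ maps $\cO'$ into $\cO$, whence $dc=0$, a contradiction.
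\end{proof}

\begin{example}\label{ex:torus}
\emph{A continuum of gerbes over the three-torus.} Let $\Gamma=\Z^3$ act on $\R^3$ by translations. For the sequence $0\to\R\to\cO\to\Lambda\to0$, the connecting maps are, up to sign, the wedge products $\wedge^i\Lambda\otimes\Lambda\to\wedge^{i+1}\Lambda_\R$. We get a split exact sequence
\[
 0\longrightarrow\R/\Z\longrightarrow H^3(B,\cO)\longrightarrow\Z^3\longrightarrow0,
\]
in which $\theta\in\R/\Z$ maps to the class $c_\theta$ of $\theta\,\dd x_1\wedge\dd x_2\wedge\dd x_3$. Integral affine automorphisms of $B$ send $c_\theta$ to $c_{\pm\theta}$. So the irrational $\theta\in(0,\frac12)$ give pairwise Morita inequivalent Poisson manifolds of strong compact type. By Corollary \ref{cor:norealization}, none of them has a proper isotropic realization. This proves the second corollary in the Introduction.

For these classes the data of Section \ref{ssec:family} can be written down, up to the sign of $z$ and $\varphi$. With $\la\,\cdot\,\ra$ denoting the generated subgroup of $C^\infty(V)$, take
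\begin{gather*}
 L=\la1,\theta,x_1,x_2,x_3\ra,\qquad P=L\oplus\la\theta x_1\ra,\qquad A=\Z\subset E=\la1,x_2\ra,\\
 z(\gamma)=\gamma_3,\qquad Q=\la1,x_3\ra,\qquad q=\one,\qquad\varphi=x_3,\qquad Q'=\Z,\qquad j_b(1)=x_3-x_3(b)\one,
\end{gather*}
and let $\ell$ be the inclusion. Then $\Gamma'$ is the product of $\Z$ with the integral Heisenberg group. The lattice $\bA$ has rank $9$, and the leaves have dimension $38$.
\end{example}

\section{Appendix}

When $L$ contains irrational constants, the space $V'$ of \eqref{eq:Vprime} is larger than $V$. It is a family of affine actions of $\Gamma$, some of which need not be proper, so F3) does not apply to it. We argue instead with the algebraic hull, whose use for affine crystallographic groups we take from \cite{FG,Go}.

\begin{lemma}\label{lem:hull}
Let $L\subset\cO$ be a lattice which contains $\one$ and maps onto $\Lambda$, and let $V\subset V'$ be as in \eqref{eq:Vprime}. For every lattice $C$ and one-cocycle $z\colon\Gamma\to C$, there are an invariant polynomial $q\colon V'\to\R$, with $q|_V=1$, and a polynomial map $\varphi\colon V'\to C_\R$, such that
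\[
 \varphi(\gamma v)=\gamma\big(\varphi(v)\big)+q(v)\,z(\gamma),\qquad\gamma\in\Gamma,\quad v\in V'.
\]
\end{lemma}

\begin{proof}
Restriction to the constants $L\cap\R$ is a $\Gamma$-invariant affine map from $V'$ onto an affine space $\Theta$. Its fibres have dimension $n$, and $V$ is the fibre over the inclusion $s_0\colon L\cap\R\to\R$.

Let $\Gamma$ act on $C_\R$ by the affine maps $w\mapsto\gamma w+z(\gamma)$. Let $H$ be the Zariski closure of the image of $\Gamma$ in $\mathrm{Aff}(V')\times\mathrm{Aff}(C_\R)$. It preserves each fibre of $V'\to\Theta$. Write $H=U\rtimes R$, with $U$ the unipotent radical and $R$ reductive. The dimension of $U$ is at most the Hirsch length of $\Gamma$ \cite[Lemma 4.36]{Ra}. The latter equals the virtual cohomological dimension of $\Gamma$, which is $n$. By complete reducibility, $R$ fixes a point $w_0\in C_\R$, and $V'\to\Theta$ has an affine section $s\mapsto v(s)$ made of $R$-fixed points.

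The orbit $Hv(s_0)=Uv(s_0)\subset V$ is closed and diffeomorphic to a Euclidean space, because $U$ is unipotent. The group $\Gamma$ acts on it properly and cocompactly, so it has dimension $n$. Therefore $\dim U=n$. Let $J(s)$ be the determinant of the infinitesimal action at $v(s)$, seen as a map from the Lie algebra of $U$ to the vector space parallel to the fibres. It is a polynomial on $\Theta$ which does not vanish at $s_0$, and we normalize it by $J(s_0)=1$. We also regard $J$ as an invariant polynomial on $V'$.

Now complexify. If $J(s)\neq0$, the $U$-orbit of $v(s)$ is open in its fibre. It is closed by the Kostant--Rosenlicht theorem, so it is the whole fibre. The stabilizer is finite and unipotent, hence trivial. Thus
\[
 U\times\{s\in\Theta\ |\ J(s)\neq0\}\longrightarrow\{v\in V'\ |\ J(v)\neq0\},\qquad(u,s)\mapsto u\,v(s),
\]
is a bijective morphism of smooth complex varieties. It is therefore an isomorphism, and it is defined over $\R$. The formula $\Phi(u\,v(s)):=u\,w_0$ defines a regular map on $\{J\neq0\}\subset V'$. This map is $H$-equivariant, because $R$ normalizes $U$ and fixes $v(s)$ and $w_0$. For large $k$, the map $\varphi:=J^k\Phi$ is a real polynomial map, and we take $q:=J^k$.
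\end{proof}

\end{document}
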